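\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\NP{{\mathbf{NP}}}
\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}
\def\MC{{\mathbb{C}}}
\def\ME{{\mathbb{E}}}
\def\CD{{\mathcal D}}
\def\CP{{\mathcal P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp bounds for systems of algebraic equations with exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Ushakov proved that integer solvability of systems of equations $q_1\alpha^{x_1}+\dots+q_k\alpha^{x_k}=q$ with algebraic constants is $\NP$-complete, and that the solution sets are semilinear. We prove that the problem is $\NP$-complete already for three unknowns, and polynomial-time decidable for two. Roots of unity are the only cause of this. If the number of their orders is bounded, then the solution set is a union of $k^{O(k)}$ cosets, whatever the bases and coefficients, and it can be computed in time $f(k)\,\mathrm{size}^{O(1)}$. For fixed bases we obtain the optimal bound $2^{O(k)}k!$. We also prove that a linear equation with complex coefficients has at most $k^{(1+o(1))k}$ nondegenerate solutions in $k$ roots of unity. This exponent is optimal; the previous bound was $k^{(3+o(1))k^2}$.
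\end{abstract}

\maketitle

\section{Introduction}

In an \emph{exponential Diophantine equation} the integer unknowns occur as exponents. As with any Diophantine equation, one wants to decide solvability and to describe all solutions. We consider both tasks for systems of \emph{algebraic equations with exponents}, introduced by R. Mandel and A. Ushakov in \cite{MU}. These have the form
\begin{equation}\label{eq:system}
q_{i1}\alpha_i^{x_1}+\dots+q_{ik}\alpha_i^{x_k}=q_{i0}\qquad(i=1,\ldots,s),
\end{equation}
where the \emph{bases} $\alpha_i\ne0,1$ are algebraic numbers, $q_{ij}\in\MQ(\alpha_i)$, and $(x_1,\ldots,x_k)\in\MZ^k$. In the \emph{uniform problem} the bases belong to the input. In the \emph{fixed base problem} they come from a finite set chosen in advance.

\subsection{Encoding the input}
We keep the encoding of \cite{MU}: a base is given by all coefficients of its minimal polynomial over $\MZ$, and an element of $\MQ(\alpha_i)$ by its rational coordinates in the power basis. Throughout, $n$ denotes the bit length of the input, so that $k$, $s$ and the degrees of the bases are at most $n$. We write $r$ for the number of distinct orders of those bases that are roots of unity. Asymptotic bounds are stated for $k\ge2$. Implied constants are absolute, except that in the fixed base problem they may depend on the bases.

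\subsection{Main results}
The main theorem of \cite{MU} says that solvability of \eqref{eq:system} is $\NP$-complete, and that the solution set is a finite union of cosets of subgroups of $\MZ^k$. The hardness proofs there need unboundedly many unknowns, and the solution set is described by searching a box, which contains $n^{O(k)}$ points when the bases are fixed. We sharpen both parts.
\begin{enumerate}[(i)]
\item The uniform problem is $\NP$-complete for $k=3$, and is decidable in polynomial time for $k\le2$ (Corollaries \ref{co:three} and \ref{co:two}).
\item The solution set is a union of at most $k^{O((r+1)k)}$ cosets. They can be computed, uniformly in the bases, in time $2^{O(k^5\ln k)}k^{O(rk)}n^{O(1)}$ (Theorem \ref{th:uniform}). Thus the uniform problem is fixed-parameter tractable in $k+r$. By (i), the parameter $r$ cannot be omitted unless $\mathbf P=\NP$.
\item For fixed bases, $2^{O(k)}k!$ cosets suffice, and they can be computed in time $2^{O(k)}k!\,n^{O(1)}$. For each base of infinite order, $k!$ cosets may be necessary (Theorem \ref{th:fixed}).
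\end{enumerate}
A solution of an equation is \emph{nondegenerate} if no nonempty proper subsum of its terms vanishes. The count in (ii) comes from an entropy argument, which also gives the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item For nonzero $a_1,\ldots,a_k\in\MC$, the equation $a_1\zeta_1+\dots+a_k\zeta_k=1$ has at most $(Ck\ln^3k)^k$ nondegenerate solutions in roots of unity, and it may have $k!$ (Theorem \ref{th:roots}).
\end{enumerate}

Statement (i) corrects \cite[Corollary 7.2]{MU}, which asserts polynomial time for every bounded $k$. The proof there bounds the least common multiple of the orders by $2^kn^{2k}$, but the exponent should be the number of equations in place of $k$. When $r=0$ or the bases are fixed, that proof does give a polynomial bound, with degree depending on $k$.

One gap remains in (ii). The factor $2^{O(k^5\ln k)}$ is needed only when some base is an algebraic unit of infinite order and large degree; otherwise we obtain $k^{O(k)}$. We do not know whether $k^{O(k)}$ is always possible. Also, the optimality in (iii) concerns the description of all solutions, and we claim no matching lower bound for the decision problem.

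\subsection{Related results}
For one or two integer bases, Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{KLNOW} showed that linear equations in powers have effectively semilinear solution sets. For one base they eliminate an unknown by comparing the two largest exponents, and the number of cases depends on the coefficients. Section \ref{se:fixed} refines this idea. Linear-exponential integer programming in base $2$ is in $\NP$ by \cite{CMS}. Equations that mix arbitrary bases include the Skolem problem for simple recurrences. Decidability of the Skolem problem is the subject of the recent preprints \cite{Ba,Kr}, which we do not use.

To our knowledge, the best previous bound in (iv) is Evertse's $(k+1)^{3(k+1)^2}$ \cite{Ev}. The lower bound obtained by permuting roots of unity is noted in \cite{ESS}. For unknowns in a group of rank $\rho$, Amoroso and Viada \cite{AV} proved the bound $(8k)^{4k^4(k+\rho+1)}$. For one equation of \eqref{eq:system} this gives $k^{O(k^5)}$, which we lower to $k^{O(k)}$.

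Several of our tools have known sources. Encoding truth values by residues goes back to \cite{SM}, and to \cite{Pl} for roots of unity. Determinants formed from solutions are used in \cite{Ev,ESS}, and Section \ref{se:unit} is in the spirit of the determinant method \cite{BP}. The entropy argument combines passage to a spread subfamily, as in \cite{ALWZ}, with conditioning to remove correlations, as in \cite{RT}. Lemma \ref{le:sieve} is a simple enveloping sieve (compare \cite{RR}), and Lemma \ref{le:equi} is a standard quantitative case of Bilu's theorem \cite{Bi}.

\subsection{Outline and general approach}
Section \ref{se:lower} proves hardness for three unknowns. All of our upper bounds come from \emph{ties}, that is, conditions $x_i-x_j=c$ with $i\ne j$. A tie merges two terms of an equation into one, so the task is to show that few ties need to be tried. Section \ref{se:fixed} does this for fixed bases. Section \ref{se:count} counts the solutions of a single equation independently of its base, and Section \ref{se:single} finds them. Section \ref{se:systems} treats general systems.

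\section{Complexity lower bound for three unknowns}\label{se:lower}

\begin{lemma}\label{le:circles}
For nonzero $q_0,q_1,q_2\in\MC$, the equation $q_1z_1+q_2z_2=q_0$ has at most two solutions with $|z_1|=|z_2|=1$.
\end{lemma}

\begin{proof}
The point $q_1z_1$ lies on two given circles with distinct centers $0$ and $q_0$.
\end{proof}

An instance $\Phi$ of \emph{positive one-in-three satisfiability} is a family of three-element sets of variables, called clauses. It is a positive instance if the variables can be given values in $\{0,1\}$ so that each clause contains exactly one $1$. This problem is $\NP$-complete \cite[LO4]{GJ}.

Assign distinct primes $p_u\ge5$ to the variables $u$, using the smallest ones available. We define a system $E_\Phi$ in the unknowns $x_1,x_2,x_3$. For each variable $u$ it contains the equations
\begin{equation}\label{eq:variable}
\zeta^{x_2}-(1+\zeta)\zeta^{x_1}=-\zeta,\qquad
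\zeta^{x_3}-(1+\zeta+\zeta^2)\zeta^{x_1}=-\zeta-\zeta^2,
\end{equation}
where $\zeta$ has order $p_u$. For a clause $\{u,v,w\}$, let $\xi$ have order $p_up_vp_w$. Let $e_u$ be congruent to $1$ modulo $p_u$ and to $0$ modulo $p_vp_w$, and define $e_v,e_w$ similarly. Write
$$(z-\xi^{e_u})(z-\xi^{e_v})(z-\xi^{e_w})=z^3+c_2z^2+c_1z+c_0,$$
and include the equation
\begin{equation}\label{eq:clause}
\xi^{x_3}+c_2\xi^{x_2}+c_1\xi^{x_1}=-c_0.
\end{equation}
All orders are polynomial in the size of $\Phi$, so $E_\Phi$ can be written down in polynomial time.

\begin{proposition}\label{pr:reduction}
The system $E_\Phi$ has a solution if and only if $\Phi$ is a positive instance.
\end{proposition}

\begin{proof}
The first equation in \eqref{eq:variable} holds for $(x_1,x_2)=(0,0),(1,2)$, and the second for $(x_1,x_3)=(0,0),(1,3)$. By Lemma \ref{le:circles} there are no other solutions modulo $p_u$. Hence \eqref{eq:variable} says that, modulo $p_u$, we have $x_1\in\{0,1\}$, $x_2\equiv2x_1$ and $x_3\equiv3x_1$. Regard $x_1\bmod p_u$ as the value of $u$. Every assignment arises in this way, by the Chinese remainder theorem. Given these congruences, \eqref{eq:clause} says that $\xi^{x_1}$ is one of $\xi^{e_u},\xi^{e_v},\xi^{e_w}$, that is, that exactly one of $u,v,w$ has value $1$.
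\end{proof}

\begin{corollary}\label{co:three}
The uniform Diophantine problem for systems \eqref{eq:system} with three unknowns is $\NP$-complete.
\end{corollary}

\begin{proof}
Combine Proposition \ref{pr:reduction} with membership in $\NP$, proved in \cite[Section 5]{MU}.
\end{proof}

\section{Complexity upper bound for fixed bases}\label{se:fixed}

As in \cite{MU}, we make \eqref{eq:system} homogeneous by multiplying $q_{i0}$ by $\alpha_i^{x_0}$ and moving it to the left. The original solutions are those with $x_0=0$, and imposing this condition on a coset gives a coset or the empty set. A single homogeneous equation is written
\begin{equation}\label{eq:single}
q_1\alpha^{x_1}+\dots+q_m\alpha^{x_m}=0,\qquad m\ge2,\quad q_1\cdots q_m\ne0.
\end{equation}
Its solutions are counted up to a common shift of the exponents. If $\alpha$ has finite order $N$, then exponents and ties are taken modulo $N$.

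\subsection{Gaps and ties}
Let $h$ denote the absolute logarithmic height. Dobrowolski's theorem \cite{Do} implies that an algebraic number $\alpha\ne0$ of degree $d$ and infinite order satisfies
\begin{equation}\label{eq:Dobrowolski}
h(\alpha)\ge\frac{c_0}{d\ln^3(3d)}
\end{equation}
with an absolute constant $c_0>0$. The next lemma is a form of Lenstra's gap principle \cite{Le}. Here $\|P\|_1$ is the sum of the absolute values of the coefficients of $P$.

\begin{lemma}\label{le:gap}
Let $P=P_0+P_1\in\MZ[t^{\pm1}]$, where every exponent of $P_1$ exceeds every exponent of $P_0$ by at least $g>0$. If $P(\alpha)=0$ and $g\,h(\alpha)>\ln\|P\|_1$, then $P_0(\alpha)=0$.
\end{lemma}

\begin{proof}
We may assume that the exponents of $P_0$ are at most $-g$ and those of $P_1$ are nonnegative. Let $y=P_0(\alpha)=-P_1(\alpha)$. At each place $v$ we have $|y|_v\le c_v\max(1,|\alpha|_v)^{-g}$, where $c_v=\|P\|_1$ at infinite places and $c_v=1$ otherwise. If $y\ne0$, the product formula gives $0\le\ln\|P\|_1-g\,h(\alpha)$.
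\end{proof}

Clearing denominators and using \eqref{eq:Dobrowolski}, we obtain a bound $g=n^{O(1)}$ with the following property, for each equation whose base has infinite order.
\begin{itemize}
\item[(G)] If the terms indexed by $A\sqcup B$ sum to zero and $\min_Bx_j-\max_Ax_j>g$, then the terms indexed by $A$ sum to zero.
\end{itemize}

\begin{lemma}\label{le:compare}
Let $|\cdot|$ be an absolute value on $\MQ(\alpha)$ with $|\alpha|>1$. Every solution of \eqref{eq:single} satisfies a tie $x_i-x_j=c$ with $\frac12\le|\alpha^cq_i/q_j|\le2$. For given $q_i,q_j$, there are $O(1+1/\ln|\alpha|)$ such integers $c$.
\end{lemma}

\begin{proof}
Order the terms by absolute value. If each were more than twice as large as the next, the first would exceed the sum of all the others.
\end{proof}

In algorithms we use a slightly longer interval of values of $c$, found by approximating the logarithms.

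\subsection{Computing the solution set}

\begin{theorem}\label{th:fixed}
For fixed bases, the solution set of \eqref{eq:system} is a union of at most $2^{O(k)}k!$ cosets, which can be computed in time $2^{O(k)}k!\,n^{O(1)}$. For each base of infinite order there are single equations of size $k^{O(1)}$ that require $k!$ cosets.
\end{theorem}

\begin{proof}
First consider only the homogeneous equations whose bases have infinite order. For each of these bases fix an absolute value with $|\alpha_i|>1$. A \emph{pattern} on $J\subseteq\{0,\ldots,k\}$ is a vector in $\MZ^J$, taken up to a common shift. Its \emph{values} are the sums of the terms indexed by $J$, one for each equation, computed with least exponent $0$.

We build lists $\CP(J)$ of patterns by induction. A singleton has one pattern. For $|J|\ge2$, take every unordered splitting $J=A\sqcup B$ and every pair of patterns from $\CP(A)$ and $\CP(B)$. Find the first equation, if any, in which both values are nonzero. Join the two patterns at each of the at most $C=O(1)$ relative shifts that Lemma \ref{le:compare} assigns to these two values. Discard the result if two of its exponents differ by more than $kg$. All numbers then have polynomial length. There are $(2|J|-3)!!$ rooted binary trees with leaf set $J$, so at most $(2C)^{|J|}|J|!$ patterns on $J$ are examined.

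Let $x$ be a solution. Partition the indices into minimal nonempty sets on which all values of $x$ vanish (the \emph{clusters} of \cite{MU}), and let $J$ be one of them. By (G), the exponents in $J$ differ by at most $kg$. We claim that $x|_J\in\CP(J)$. Start with the partition of $J$ into singletons. As long as there are at least two parts, each has a nonzero value, by minimality. Take the first equation in which some part has a nonzero value. Lemma \ref{le:compare}, applied to the nonzero values in this equation, gives two parts that our construction joins at the shift prescribed by $x$. Repeating this proves the claim.

Conversely, take a partition of the indices and, on each part, a listed pattern whose values all vanish. Shifting the parts independently gives a coset of solutions. The sum of $\prod_J|J|!$ over all partitions is at most $2^k(k+1)!$, so there are $2^{O(k)}k!$ such cosets.

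Now let $N$ be the least common multiple of the orders of the remaining bases. Split each coset $x+M$ into at most $N^{k+1}$ cosets of $NM$, and test the remaining equations at one point of each. This proves the upper bounds.

Finally, let $\alpha$ have infinite order. By \cite[Proposition 2.3]{MU}, for a suitable integer $c=O(\ln k)$ the solutions of $\sum_{j=1}^k\alpha^{x_j}=\sum_{j=1}^k\alpha^{cj}$ are exactly the $k!$ permutations of $(c,\ldots,kc)$. A finite coset in $\MZ^k$ is a point, so $k!$ cosets are required.
\end{proof}

\section{The number of solutions of a single equation}\label{se:count}

\subsection{An entropy bound}
Let $G$ be an abelian group, $J$ an index set with $|J|\le m$, and $X\subseteq G^J$ a finite set on which one of the coordinates is identically zero. Put $\CD=\{x_i-x_j\mid x\in X,\ i,j\in J\}$. For a finitely supported function $f$ on $G$ and a character $\chi$ of $G$ with values in the unit circle, write $\widehat f(\chi)=\sum_cf(c)\chi(c)$.

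Each nonempty $Y\subseteq X$ carries the uniform probability measure. Two indices $i,j$ are \emph{equivalent} on $Y$ if $x_i-x_j$ is constant on $Y$. Let $T=T(Y)$ be a set of representatives of the classes, and note that $|T|\ge2$ whenever $|Y|\ge2$. Define the Gram matrix
$$\Gamma_Y(\chi)=\big(\ME_{x\in Y}\,\chi(x_i-x_j)\big)_{i,j\in T}.$$
It is positive semidefinite, with ones on the diagonal.

\begin{proposition}\label{pr:entropy}
For every $C_0$ there are $C$ and $m_0$ with the following property. Suppose that $m\ge m_0$, and that a random character $\chi$ of $G$ satisfies:
\begin{itemize}
\item[(H1)] $\ME_\chi|\widehat f(\chi)|^2\le C_0\ln m\,\big(\|f\|_2^2+m^{-3}\|f\|_1^2\big)$ for every $f$ supported on $\CD-\CD$;
\item[(H2)] for every $Y\subseteq X$ with $|Y|\ge2$, the least eigenvalue of $\Gamma_Y(\chi)$ has mean at most $\frac12$.
\end{itemize}
Then $|X|\le(Cm\ln^3m)^m$.
\end{proposition}

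The idea is that a larger set would contain a subset on which every tie is unlikely and the coordinates are almost uncorrelated. Its Gram matrix would then be far from singular.

\begin{proof}
Put $\ell=\ln m$ and $R=C_1m\ell^3$, where $C_1$ is large in terms of $C_0$. Let $Y\subseteq X$ be nonempty and $S\subseteq J$. A \emph{labelling} of $j\in J$ is a map $y_j\colon Y\to(S\times G)\cup\{*\}$ such that $y_j(x)=(s,c)$ implies $x_j-x_s=c$. We call $s$ the \emph{center} of the label $(s,c)$. With $p_l=\Pr(y_j=l)$, the \emph{cost} of the labelling is
$$5\ell\,p_*+\sum_{l\ne *}p_l\ln(1/p_l).$$
Let $\Psi(Y,S)$ be the sum over $j\in J$ of the least possible costs, and let $\nu(Y,S)$ be the number of equivalence classes that meet $S$. Set
$$F(Y,S)=(|T(Y)|-1)\ln(eR)+16\ell\,\nu(Y,S)+\Psi(Y,S)/\ell.$$
We prove that $\ln|Y|\le F(Y,S)$ for all $Y$ and $S$. For $Y=X$ and $S=\emptyset$ this gives $|X|\le(e^6R)^m$, as required.

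Take a counterexample with $|Y|$ minimal; then $|Y|\ge2$. Choose $S$ to minimize $F(Y,S)$, and choose labellings $y_j$ of least cost. A label of probability less than $m^{-5}$ could be replaced by $*$ at a gain. So each $y_j$ takes at most $m^5$ values other than $*$.

Let $w$ be a nonconstant function on $Y$, with fibers $Y_w$ and Shannon entropy $\Ent(w)$. Since $\ln|Y|=\Ent(w)+\ME\ln|Y_w|$, minimality of $Y$ gives
\begin{equation}\label{eq:drop}
F(Y,S)-\ME F(Y_w,S)<\Ent(w).
\end{equation}
None of the three summands of $F$ increases on average when we pass to the fibers. For $\Psi$, this follows by restricting the labellings and using concavity of $p\ln(1/p)$.

\smallskip\noindent\textbf{Step 1: ties are unlikely.}
Suppose that a tie between inequivalent indices $i,j$ has probability $p>0$, and let $w$ be its indicator. Then $w$ is nonconstant and $\Ent(w)\le p\ln(e/p)$. On the fiber where the tie holds, $|T|$ drops, and so does $\nu$ if $i,j\in S$. Hence \eqref{eq:drop} gives
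\begin{equation}\label{eq:unlikely}
p<1/R,\qquad\mbox{and}\qquad p<m^{-16}\ \mbox{ if }i,j\in S.
\end{equation}

\smallskip\noindent\textbf{Step 2: labels are almost independent.}
Let $P_{ij}$ be the joint law of $(y_i,y_j)$, let $Q_{ij}$ be the product of its marginals, and put
$$H_{ij}=\sum_{l',l\ne *}\Big(\sqrt{P_{ij}(l',l)}-\sqrt{Q_{ij}(l',l)}\Big)^2.$$
Restricting $y_j$ to the fibers of $y_i$ lowers its mean cost by
$$\sum_{l\ne *}\sum_{l'}P_{ij}(l',l)\ln\frac{P_{ij}(l',l)}{Q_{ij}(l',l)}\ge H_{ij}.$$
Here we used $P\ln(P/Q)\ge(\sqrt P-\sqrt Q)^2+P-Q$, and the fact that $P_{ij}-Q_{ij}$ sums to zero over $l'$. As $\Ent(y_i)\le6\ell$, inequality \eqref{eq:drop} with $w=y_i$ gives
\begin{equation}\label{eq:independent}
\sum_jH_{ij}\le6\ell^2\qquad\mbox{for every }i.
\end{equation}
If $y_i$ is constant, this holds trivially.

\smallskip\noindent\textbf{Step 3: few links are unlabelled.}
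Say that $i,j$ are \emph{linked} at $x\in Y$ if the value taken there by $x_i-x_j$ has probability at least $m^{-3}$. There are at most $m^3$ such values. Let $\pi_{ij}$ be the probability that $i,j$ are linked and $y_j=*$. Add $i$ to $S$, and on this event change $y_j$ to $(i,x_j-x_i)$. By concavity and subadditivity of $p\ln(1/p)$, the cost of $y_j$ increases by at most
$$-5\ell\pi_{ij}+\pi_{ij}\ln(m^3/\pi_{ij})\le-\ell\pi_{ij}+1/m.$$
Also $\nu$ increases by at most one. By the choice of $S$, we conclude that
\begin{equation}\label{eq:links}
\sum_j\pi_{ij}\le17\ell\qquad\mbox{for every }i.
\end{equation}

\smallskip\noindent\textbf{Step 4: the Gram matrix.}
From now on $i,j,u\in T$. Say that $j$ is \emph{attached} to $u\ne j$ at $x$ if $y_j(x)$ has a center equivalent to $u$. In that case $y_j(x)$ determines $x_j-x_u$. Define
$$\mu_{ju}(c)=\Pr(j\mbox{ is attached to }u\mbox{ and }x_j-x_u=c),\qquad
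b_{ij}(c)=\sum_{u,c'}\mu_{iu}(c+c')\mu_{ju}(c'),$$
with $\mu_{jj}=0$. The matrix $M(\chi)$ with entries $\widehat b_{ij}=\sum_u\widehat\mu_{iu}\overline{\widehat\mu_{ju}}$ is positive semidefinite. We have $\sum_{u,c}\mu_{ju}(c)\le1$, and $\mu_{ju}\le1/R$ by \eqref{eq:unlikely}. Hence $b_{ij}\le1/R$ and $\|b_{ij}\|_1\le1$.

For $i\ne j$, write the law of $x_i-x_j$ as $a_{ij}+e_{ij}$, where $a_{ij}$ comes from the event that $i$ and $j$ are attached to a common index. Both summands are at most $1/R$. The measures $a_{ij}$ and $b_{ij}$ are the images of $P_{ij}$ and $Q_{ij}$ under the same partial map from pairs of labels to $G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:a-b}
\|a_{ij}-b_{ij}\|_2^2\le\frac4R\sum_c\Big(\sqrt{a_{ij}(c)}-\sqrt{b_{ij}(c)}\Big)^2\le\frac{4H_{ij}}R.
\end{equation}
Next, $\|e_{ij}\|_2^2\le m^{-3}+\theta_{ij}/R$, where $\theta_{ij}$ is the probability that $i,j$ are linked but are not attached to a common index. This can happen in three ways.
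\begin{itemize}
\item One of the two labels is $*$. By \eqref{eq:links}, this contributes at most $34m\ell$ to $\sum_{i\ne j}\theta_{ij}$.
\item The two centers are inequivalent. The two labels and $x_i-x_j$ then force one of at most $m^{13}$ ties between inequivalent elements of $S$. By \eqref{eq:unlikely}, the total contribution is at most $1/m$.
\item Both centers are equivalent to $i$, or both to $j$. Then one of the indices is determined by the label of the other, so at each $x$ this happens for at most $2m$ ordered pairs.
\end{itemize}
Thus $\sum_{i\ne j}\theta_{ij}=O(m\ell)$.

The entries of $\Gamma_Y-M-I$ are $\widehat f_{ij}$, where $f_{jj}=-b_{jj}$ and $f_{ij}=a_{ij}-b_{ij}+e_{ij}$ for $i\ne j$. These functions are supported on $\CD-\CD$ and satisfy $\|f_{ij}\|_1\le2$. By \eqref{eq:independent}, \eqref{eq:a-b} and the bounds above, $\sum_{i,j}\|f_{ij}\|_2^2=O(m\ell^2/R+1/m)$. So (H1) gives, for the Frobenius norm,
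$$\ME_\chi\|\Gamma_Y-M-I\|^2=O(C_0/C_1+C_0\ell/m)<\tfrac14$$
once $C_1$ and $m$ are large. On the other hand, let $\lambda\le1$ be the least eigenvalue of $\Gamma_Y$. Then $\Gamma_Y-M$ has an eigenvalue at most $\lambda$, so $\|\Gamma_Y-M-I\|\ge1-\lambda$. By (H2), $\ME(1-\lambda)^2\ge\frac14$, a contradiction.
\end{proof}

In the next two subsections, $m$ is the number of terms of the homogeneous equation, increased if necessary to exceed a large absolute constant.

\subsection{$\alpha$ is a root of unity}

\begin{lemma}\label{le:sieve}
Let $\zeta$ have order $N$, and let $a$ be uniform in $(\MZ/N\MZ)^*$. For every $f\colon\MZ/N\MZ\to\MC$ and every integer $z\ge2$,
$$\ME_a\Big|\sum_cf(c)\zeta^{ac}\Big|^2=O(\ln z)\,\big(\|f\|_2^2+\|f\|_1^2/z\big).$$
\end{lemma}

\begin{proof}
Write $N=N_1N_2$, where $N_1$ contains the prime factors up to $z$ and $N_2$ the others. Extend the average to all $a$ coprime to $N_2$. By Mertens' theorem this costs a factor $N_1/\varphi(N_1)=O(\ln z)$. For $c\ne0$, the new average of $\zeta^{ac}$ vanishes unless $N_1\mid c$. In that case it is the average of the primitive $q$th roots of unity, for some $q>1$ dividing $N_2$, and so has modulus at most $1/\varphi(q)\le1/z$. Now expand the square.
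\end{proof}

\begin{theorem}\label{th:roots}
There is an absolute constant $C$ such that, for all $k\ge2$ and nonzero $a_1,\ldots,a_k\in\MC$, the equation $a_1\zeta_1+\dots+a_k\zeta_k=1$ has at most $(Ck\ln^3k)^k$ nondegenerate solutions in roots of unity. For suitable coefficients it has at least $k!$.
\end{theorem}

\begin{proof}
Any finite set of nondegenerate solutions can be written as $\zeta_j=\zeta^{x_j}$ for a single root of unity $\zeta$, of order $N$ say. Represent the constant term by $x_0=0$. This gives a set $X$ as above, with $G=\MZ/N\MZ$. Let $\chi(c)=\zeta^{ac}$ for a uniform unit $a$. Lemma \ref{le:sieve} with $z=m^3$ gives (H1).

Let $Y\subseteq X$ with $|Y|\ge2$. Merge the terms in each equivalence class. There are at least two classes, so the merged coefficients are nonzero by nondegeneracy. Hence the columns of $(\zeta^{x_j})_{x\in Y,\,j\in T}$ are linearly dependent. Galois conjugation preserves rank, so the same holds with $\zeta^a$ in place of $\zeta$. Thus $\Gamma_Y(\chi)$ is always singular, and Proposition \ref{pr:entropy} gives the upper bound.

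For the lower bound, take distinct roots of unity $\xi_1,\ldots,\xi_k$ with positive real parts, set all $a_j$ equal to $(\xi_1+\dots+\xi_k)^{-1}$, and permute the $\xi_j$.
\end{proof}

\subsection{$\alpha$ is not a root of unity}

\begin{lemma}\label{le:equi}
Let $\beta\ne0$ be algebraic of infinite order, with conjugates $\beta_1,\ldots,\beta_D$. If $h(\beta)\le\varepsilon$, then $\big|\frac1D\sum_v\beta_v/|\beta_v|\big|=O(\varepsilon^{1/5})$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is small, so that $D\ge\varepsilon^{-1/2}$ by \eqref{eq:Dobrowolski}. Put $z_v=\beta_v$ if $|\beta_v|\le1$, and $z_v=1/\overline{\beta_v}$ otherwise. With $\rho=1-1/D$ we have
$$\frac{|\beta_u-\beta_v|}{\max(1,|\beta_u|)\max(1,|\beta_v|)}\le|1-z_u\overline{z_v}|\le\rho^{-1}|1-\rho z_u\overline{z_v}|.$$
The discriminant of the minimal polynomial of $\beta$ is a nonzero integer. Therefore
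$$\rho\Big|\sum_vz_v\Big|^2\le\sum_{l\ge1}\frac{\rho^l}l\Big|\sum_vz_v^l\Big|^2=-\sum_{u,v}\ln|1-\rho z_u\overline{z_v}|\le2D^2h(\beta)+O(D\ln D).$$
Finally, $z_v$ differs from $\beta_v/|\beta_v|$ by at most $\big|\ln|\beta_v|\big|$, which has mean at most $2h(\beta)$.
\end{proof}

\begin{theorem}\label{th:count}
For every algebraic base $\alpha$, equation \eqref{eq:single} has at most $m^{O(m)}$ nondegenerate solutions. The implied constant is absolute.
\end{theorem}

\begin{proof}
By Theorem \ref{th:roots}, we may assume that $\alpha$ has infinite order. Put
$$\varepsilon=m^{-20},\qquad W=\lfloor\varepsilon/h(\alpha)\rfloor,\qquad Q=m^{23}(W+1).$$
Normalize $x_1=0$, and write $x_j=Qy_j+(W+1)u_j+w_j$ with $0\le u_j<m^{23}$ and $0\le w_j\le W$. At the cost of a factor $m^{23m}$, fix all $u_j$ and absorb them into the coefficients. Identify $x_j$ with $(y_j,w_j)\in G=\MZ^2$, and let $X$ be any finite set of such nondegenerate solutions. Define
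$$\chi(y,w)=t^y\big(\sigma\alpha/|\sigma\alpha|\big)^w,$$
where $t$ is uniform on the unit circle and $\sigma$ is an independent uniform embedding of $\MQ(\alpha)$ into $\MC$. It suffices to check (H1) and (H2).

The mean of $\chi(y,w)$ is zero if $y\ne0$. If $y=0$ and $0<|w|\le4W$, it is $O(m^{-4})$, by Lemma \ref{le:equi} applied to $\alpha^w$. Expanding $|\widehat f|^2$ gives (H1).

Let $|Y|\ge2$. As before, the columns of $(\alpha^{Qy_j+w_j})_{x\in Y,\,j\in T}$ are dependent. Let $D(t,z)$ be a minor of order $|T|$ of the matrix $(t^{y_j}z^{w_j})$. Then $D(\alpha^Q,\alpha)=0$, $\|D\|_1\le m!$, and the exponents of $z$ in $D$ lie in $[0,mW]$. Since
$$(Q-mW)h(\alpha)\ge(m^{23}-m)\varepsilon>\ln m!,$$
Lemma \ref{le:gap} applies to $D(z^Q,z)$ between any two consecutive powers of $t$. So $D(t,\alpha)$ vanishes identically in $t$, and hence so does $D(t,\sigma\alpha)$.

Consequently, for all $t$ and $\sigma$ there is a unit vector $(c_j)\in\MC^T$ with $\sum_jc_jt^{y_j}(\sigma\alpha)^{w_j}=0$ on $Y$. The mean of $W\big|\ln|\sigma\alpha|\big|$ is at most $2\varepsilon$, so this quantity is at most $\sqrt\varepsilon$ with probability at least $1-2\sqrt\varepsilon$. When it is, we have $|\sum_jc_j\chi(x_j)|^2\le4m\varepsilon$ on $Y$. The least eigenvalue of $\Gamma_Y$ therefore has mean at most $4m\varepsilon+2\sqrt\varepsilon$, which gives (H2).
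\end{proof}

\section{Complexity upper bound for a single equation}\label{se:single}

The proofs in Section \ref{se:count} do not find the solutions. Call a list of ties \emph{complete} for \eqref{eq:single} if every solution satisfies at least one of them. We now compute short complete lists when $\alpha$ is part of the input. Put $d=\deg(\alpha)$. The three cases below can be distinguished in polynomial time, since a root of unity has order at most $2d^2$, and a unit is recognized by the extreme coefficients of its minimal polynomial.

\subsection{$\alpha$ is a root of unity}

\begin{lemma}\label{le:ties-roots}
If $\alpha$ is a root of unity, a complete list of $m^{O(1)}$ ties can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $Q=\sum_jq_j\overline{q_j}$, and compute the rational numbers $F_{ij}(c)=d^{-1}\Tr(\alpha^cq_i\overline{q_j}/Q)$ for all residues $c$. Multiplying \eqref{eq:single} by its complex conjugate shows that $\sum_{i\ne j}F_{ij}(x_i-x_j)=-1$ for every solution. So the ties with $F_{ij}(c)\le-m^{-2}$ form a complete list.

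Fix $i,j$, and suppose that the set $Z$ of such $c$ is nonempty. All conjugates of $q_i\overline{q_j}/Q$ have modulus at most $1$. Lemma \ref{le:sieve} with $z=|Z|+1$ gives
$$|Z|^2m^{-4}\le\ME_a\Big|\sum_{c\in Z}\alpha^{ac}\Big|^2=O\big(|Z|\ln(|Z|+1)\big).$$
Hence $|Z|=O(m^4\ln m)$.
\end{proof}

\subsection{$\alpha$ is not a unit}
Here Lemma \ref{le:compare} applies at a finite place, but finding that place might require factoring. We use all finite places together.

\begin{lemma}\label{le:ties-nonunit}
If $\alpha$ is not an algebraic unit, a complete list of at most $m^4$ ties can be computed in polynomial time.
\end{lemma}

\begin{proof}
For nonzero $y\in\MQ(\alpha)$, let $A(y)=\prod_{\mathfrak p}(N\mathfrak p)^{\max(0,-v_{\mathfrak p}(y))}$. By Gauss's lemma, this is the least common denominator of the coefficients of the characteristic polynomial of $y$, so it is computable in polynomial time. Put
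$$w_{ij}(c)=\ln\frac{A(\alpha y)A(\alpha^{-1}y)}{A(y)^2}\quad\mbox{for }y=\alpha^cq_i/q_j,\qquad w=\ln\big(A(\alpha)A(\alpha^{-1})\big)>0.$$
The contribution of $\mathfrak p$ to $w_{ij}(c)$ is a second difference of a convex function of $c$. It is nonnegative, it vanishes for $|c|>|v_{\mathfrak p}(q_i/q_j)|+1$, and its sum over $c$ is $|v_{\mathfrak p}(\alpha)|\ln N\mathfrak p$. If $v_{\mathfrak p}(\alpha^cq_i/q_j)=0$, this whole amount is contributed at $c$. In particular $\sum_cw_{ij}(c)=w$, and only values $|c|\le n^{O(1)}$ contribute.

In a solution, at each $\mathfrak p$ two terms have the same valuation. Hence $\sum_{i<j}w_{ij}(x_i-x_j)\ge w$, and the ties with $w_{ij}(c)\ge w/m^2$ form a complete list. There are at most $m^2$ of them for each pair $i,j$.
\end{proof}

\subsection{$\alpha$ is a unit of infinite order}\label{se:unit}
Now all conjugates of $\alpha$ may be so close to the unit circle that Lemma \ref{le:compare} gives too many ties. In that case we find many conjugates close to each other, and treat the exponents as real variables. We use two known results.
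\begin{itemize}
\item Distinct conjugates of $\alpha$ are at distance at least $d^{-(d+2)/2}e^{-d(d-1)h(\alpha)}$ \cite{Ma}.
\item A family of $t\ge2$ integer polynomials in $l$ real variables, of degree at most $D\ge2$ and with coefficients of at most $\tau$ bits, realizes $(tD)^{O(l)}$ sign vectors. These can be listed in time $(tD)^{O(l)}\tau^{O(1)}$ \cite{Re}.
\end{itemize}

\begin{proposition}\label{pr:ties-unit}
Let $\alpha$ be a unit of infinite order and $I$ a positive integer. Put $L=\lceil\ln n\rceil$ and $\Lambda=(m!\,L)^In^{1/I}$. A complete list of $\Lambda^{O(m)}$ ties can be computed in time $\Lambda^{O(m)}n^{O(1)}$.
\end{proposition}

\begin{proof}
Let $C$ be a large absolute integer, and assume by padding that $n$ is large in terms of $C$. Set
$$s_0=C\,m!\,L,\qquad s_1=2^ms_0,\qquad A=Cs_1^IL^4,\qquad B=\lceil n^{3/I}\rceil+CL.$$
All four numbers are $\Lambda^{O(1)}$. For each complex embedding $\sigma_v$, compute a Gaussian rational $\lambda_v$ with $|\Im\lambda_v|\le4$ that is within $e^{-n^8}$ of a logarithm of $\sigma_v\alpha$. If $\max_v\Re\lambda_v\ge1/A$, then Lemma \ref{le:compare} gives $O(m^2A)$ ties. So assume that $\Re\lambda_v<1/A$ for all $v$.

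\smallskip\noindent\textbf{Step 1: choice of conjugates.}
Since $\alpha$ is a unit, $d\,h(\alpha)$ is the sum of the positive numbers among the $\ln|\sigma_v\alpha|$. Those below $2n^{-2}$ contribute at most $2/n$. By \eqref{eq:Dobrowolski} and a dyadic decomposition, there is a rational $\mu\in[n^{-2},1/A]$ such that at least $c_1/(\mu L^4)$ of the $\lambda_v$ have real part in $[\mu,2\mu]$. Here $c_1>0$ is absolute. Cut this strip into $O(1/(A\mu))$ rectangles of height $A\mu$. One of them contains at least $s_1^I$ of the $\lambda_v$, which we call \emph{nodes}. In particular $m!\le s_0\le n$. By the separation bound, distinct nodes are more than $e^{-n^3}$ apart.

Put $\delta_0=2A\mu$ and $\delta_l=\exp(-B^l)$ for $l\ge1$. Suppose that $s_1^{I-l}$ nodes lie within $\delta_l$ of a node $\lambda_*$, as is true for $l=0$. Among them choose a maximal set with pairwise distances greater than $\delta_{l+1}$. If it has fewer than $s_1$ elements, then more than $s_1^{I-l-1}$ nodes lie within $\delta_{l+1}$ of one of them, and we repeat with $l+1$. Since $\delta_I\le e^{-n^3}$, this stops at some $l<I$. We obtain a set $V$ indexing $s_1$ nodes that lie within $\delta_l$ of $\lambda_*$ and are pairwise more than $\delta_{l+1}$ apart.

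Put $H=B^l$. By separation, $H\le n^3$. Define
$$W=\frac H{32mA\mu},\qquad \rho=\tfrac18e^{-H/2},\qquad \xi_v=mW(\lambda_v-\lambda_*)\quad(v\in V).$$
Then $mW\le n^5$, and
\begin{equation}\label{eq:nodes}
|\xi_v|\le\rho,\qquad|\xi_u-\xi_v|\ge\tfrac1{32}e^{-BH}\quad(u\ne v).
\end{equation}
For the first inequality, note that $|\xi_v|\le\frac1{16}$ if $l=0$, while $|\xi_v|\le n^5e^{-H}$ and $H\ge CL$ if $l\ge1$.

\smallskip\noindent\textbf{Step 2: a real relaxation.}
Put $\Delta=4s_0BH\le8n^7$ and $\eta=2^{-5s_0BH}$. Let $x$ be a solution. For $v\in V$, let $S_v$ index those terms of \eqref{eq:single} whose modulus under $\sigma_v$ is at least $e^{-\Delta}$ times the largest. Then $|S_v|\ge2$, and some set $S$ equals $S_v$ for at least $s_0$ indices $v$.

Shift $x$ so that $x_{\min S}=0$. Any one of these $v$ confines each $x_j$ with $j\in S$ to a computable interval of length $O(\Delta/\mu)$. Trying all $S$ and $v$, and subdividing the intervals, we obtain $\Lambda^{O(m)}$ pairs $(S,b)$ with $b\in\MZ^S$. For one of them,
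$$x_j=b_j+y_j,\qquad0\le y_j\le W\qquad(j\in S).$$
Fix such a pair. On the domain $\Omega$ defined by $0\le y_j\le W$ and $1\le|z_j|\le2^H$, with $y_j$ real and $z_j$ complex, put
$$f_v(y,z)=\sum_{j\in S}a_{vj}z_j\exp\Big(\frac{\xi_vy_j}{mW}\Big),\qquad
a_{vj}=\frac{\sigma_v(q_j\alpha^{b_j})}{\max_{i\in S}|\sigma_v(q_i\alpha^{b_i})|}.$$
The solution $x$ gives a point of $\Omega$ with $z_j=e^{\lambda_*y_j}$, at which $f_v=\sum_ja_{vj}e^{\lambda_vy_j}$. If $S_v=S$, then \eqref{eq:single} gives $|\sum_ja_{vj}(\sigma_v\alpha)^{y_j}|\le me^{-\Delta}2^H\le\eta/8$. By the accuracy of $\lambda_v$, we get $|f_v|\le\eta/4$ at this point.

Truncate the exponential series at degree $8s_0B$ and round the coefficients. By \eqref{eq:nodes}, this gives polynomials $P_v$ in at most $3m$ real variables, with Gaussian rational coefficients of $n^{O(1)}$ bits, such that $|P_v-f_v|\le\eta/4$ on $\Omega$. List the sign vectors realized on $\Omega$ by the polynomials $|P_v|^2-\eta^2/4$. For each sign vector with at least $s_0$ nonpositive entries, choose a set $U$ of $s_0$ such indices and put
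$$\Omega_U=\{(y,z)\in\Omega\ :\ |P_v(y,z)|\le\eta/2\mbox{ for all }v\in U\}.$$
Altogether we obtain $\Lambda^{O(m)}$ sets, and every solution gives a point in one of them.

\smallskip\noindent\textbf{Step 3: a determinant.}
We claim that $\Omega_U$ does not contain points $(y^{(i)},z^{(i)})$, $1\le i\le|S|$, for which the sums $\sum_iy^{(i)}_{\pi(i)}$ differ pairwise by at least $1$ as $\pi$ ranges over the bijections onto $S$. Suppose that it does, and consider
$$D(\xi)=\det\Big(z^{(i)}_j\exp\Big(\frac{\xi y^{(i)}_j}{mW}\Big)\Big)=\sum_\pi c_\pi e^{\omega_\pi\xi}.$$
There are $t=|S|!$ summands. We have $|c_\pi|\ge1$ and $0\le\omega_\pi\le1$, and the $\omega_\pi$ are at least $n^{-5}$ apart.

Put $K=m!\,2^{m(H+1)}$, so that $|D|\le K$ on the unit circle. For $v\in U$, choose a column $j$ with $|a_{vj}|=1$ and replace it by the combination of columns with coefficients $a_{vj'}$. The entries of the new column are values of $f_v$, so $|D(\xi_v)|\le K\eta$.

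Now interpolate $D$ at the points $\xi_v$, $v\in U$. On the disc $|\xi|\le\rho$, the Lagrange polynomial has modulus at most $s_0K\eta(64\rho e^{BH})^{s_0}$, by \eqref{eq:nodes}. The remainder, written as a Cauchy integral over the unit circle, has modulus at most $K(2\rho)^{s_0}(1-\rho)^{-s_0-1}$. Hence $|D|\le2Ke^{-s_0H/2}$ on this disc.

Fix $\pi_0$, apply $\prod_{\pi\ne\pi_0}(d/d\xi-\omega_\pi)$ to $D$, and evaluate at $0$. Cauchy's estimates give
$$n^{-5t}\le2^t\max_{0\le i<t}|D^{(i)}(0)|\le(2t/\rho)^t\cdot2Ke^{-s_0H/2}.$$
As $t\le m!\le n$, taking logarithms yields $s_0=O(m!\,L)$, with a constant independent of $C$. This is a contradiction for large $C$, and the claim follows.

\smallskip\noindent\textbf{Step 4: extracting the ties.}
For each $\Omega_U$ we construct vectors $u^{(1)},u^{(2)},\ldots\in\MZ^S$. At stage $p$, let $Z_p$ be the set of all integers
$$\sum_{i<p}\big(u^{(i)}_{\pi(i)}-u^{(i)}_{\pi'(i)}\big),\qquad\pi,\pi'\colon\{1,\ldots,p-1\}\to S.$$
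Thus $Z_1=\{0\}$ and $Z_p=-Z_p$. Decide whether $\Omega_U$ contains a point with
\begin{equation}\label{eq:avoid}
|y_j-y_{j'}-c|\ge m\qquad\mbox{for all }j\ne j'\mbox{ in }S\mbox{ and all }c\in Z_p.
\end{equation}
If it does, use bisection to find $u^{(p)}$ such that $u^{(p)}+[0,1]^S$ contains the $y$-part $y^{(p)}$ of such a point, and go to the next stage.

Suppose that $|S|$ stages succeed. Take two distinct bijections, and let $p$ be the last argument at which they differ. Replacing $y^{(i)}$ by $u^{(i)}$ for $i<p$ changes the difference of their sums by at most $m-1$. By \eqref{eq:avoid} the sums therefore differ by at least $1$, contrary to Step 3.

So at some stage $p\le|S|$ no point satisfies \eqref{eq:avoid}. We then output the $m^{O(m)}$ ties $x_j-x_{j'}=b_j-b_{j'}+c+e$, with $c\in Z_p$ and $|e|<m$. Taken over all sets $\Omega_U$, these form a complete list. Each test involves $s_0+m^{O(m)}$ polynomials of degree $O(s_0B)$ in at most $3m$ variables, which gives the stated running time.
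\end{proof}

\subsection{Listing the nondegenerate solutions}

\begin{corollary}\label{co:list}
The nondegenerate solutions of \eqref{eq:single} can be listed in time $m^{O(m)}n^{O(1)}$, unless $\alpha$ is a unit of infinite order. In that case they can be listed in time $2^{O(m^5\ln m)}n^{O(1)}$, and also in time $(md)^{O(m)}n^{O(1)}$.
\end{corollary}

\begin{proof}
Branch over a complete list of ties, merge the two terms involved, and repeat. Abandon a branch if a merged coefficient is zero while other terms remain. For $\alpha$ of infinite order, also abandon it if it forces two exponents to differ by more than $mg$. By (G), no nondegenerate solution is lost, and all equations that occur have size $n^{O(1)}$. After $m-1$ steps we have a candidate solution, and we test its $2^m$ subsums.

The first bound follows from Lemmas \ref{le:ties-roots} and \ref{le:ties-nonunit}. For a unit, some embedding satisfies $\ln|\sigma\alpha|\ge h(\alpha)$, so Lemma \ref{le:compare} and \eqref{eq:Dobrowolski} give the last bound. Alternatively, use Proposition \ref{pr:ties-unit} with $I=m^2$ throughout. The total time is then
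$$\Lambda^{O(m^2)}n^{O(1)}=(m!\,L)^{O(m^4)}n^{O(1)}.$$
Since $L^j\le j!\,e^L$ for every $j$, this is $2^{O(m^5\ln m)}n^{O(1)}$.
\end{proof}

\section{Parameterized complexity for general systems}\label{se:systems}

\begin{theorem}\label{th:uniform}
The solution set of \eqref{eq:system} is a union of at most $k^{O((r+1)k)}$ cosets. With the bases given as part of the input, they can be computed in time
$$2^{O(k^5\ln k)}\,k^{O(rk)}\,n^{O(1)}.$$
If every base that is a unit of infinite order has degree at most $D\ge1$, the first factor can be replaced by $(kD)^{O(k)}$.
\end{theorem}

\begin{proof}
We first process the homogeneous equations with bases of infinite order, one at a time. A \emph{state} is a partition of $\{0,\ldots,k\}$ with a pattern on each part. It represents the coset obtained by shifting the parts independently. The initial state consists of singletons.

Substitute a state into the next equation, and let $m$ be the number of parts with nonzero coefficient. If $m=0$, keep the state. Otherwise every solution splits these $m$ terms into nondegenerate vanishing sums, each with at least two terms. Try all such splittings, list the solutions on each piece by Corollary \ref{co:list}, and merge the parts in each piece accordingly. The new states represent exactly those points of the old state that satisfy the equation.

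By Theorem \ref{th:count} there are $m^{O(m)}$ new states, each with at least $m/2$ fewer parts. By induction on the number of parts, there are never more than $k^{O(k)}$ states.

To bound the sizes of the numbers, we check that consecutive exponents within a part always differ by at most $g$. Suppose that a newly merged part had a larger gap. By induction, each of the old parts in it lies on one side of the gap. Then (G), applied to the original equation, contradicts nondegeneracy. Hence all substituted equations have size $n^{O(1)}$.

For each of the $r$ orders $N$, run the same procedure separately on the equations whose bases have order $N$, with exponents taken modulo $N$. We now have $r+1$ unions of $k^{O(k)}$ cosets each. Choose one coset from each union in all possible ways, intersect them, and impose $x_0=0$. Each intersection is empty or a coset, and is found in polynomial time by solving a linear system over $\MZ$.
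\end{proof}

Finally, we show that three unknowns are needed in Corollary \ref{co:three}.

\begin{corollary}\label{co:two}
The uniform Diophantine problem for systems \eqref{eq:system} with at most two unknowns is decidable in polynomial time.
\end{corollary}

\begin{proof}
We may assume that $k=2$. By Theorem \ref{th:uniform}, the equations with bases of infinite order define a union of $O(1)$ cosets, computable in polynomial time. An equation whose base has finite order $N_i$ is solved by trying $N_i^2$ pairs. If one of $q_{i0},q_{i1},q_{i2}$ is zero, its solution set is empty or a coset, and we intersect our cosets with it. By Lemma \ref{le:circles}, each remaining equation allows at most two classes modulo $N_i\MZ^2$.

Fix one of the cosets $Z$. By the Smith normal form, in a suitable basis of $\MZ^2$ it is a product of two arithmetic progressions, possibly of difference zero. The classes modulo $N_i\MZ^2$ are such products in every basis. By the Chinese remainder theorem, finitely many progressions have a common point as soon as every two of them do. So we must choose, for each equation, one of at most two classes, in such a way that the chosen classes meet $Z$ and meet pairwise. This is an instance of 2-satisfiability.
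\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009), 407--442.

\bibitem{Ba} F. Baccetti, \emph{The Skolem problem in arbitrary order and positivity for simple recurrences}, arXiv:2612.33319.

\bibitem{Bi} Yu. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997), 465--476.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{CMS} D. Chistikov, A. Mansutti and M. Starchak, \emph{Integer linear-exponential programming in NP by quantifier elimination}, Proc. ICALP 2024.

\bibitem{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

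\bibitem{Ev} J.-H. Evertse, \emph{The number of solutions of linear equations in roots of unity}, Acta Arith. 89 (1999), 45--51.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

\bibitem{GJ} M. Garey and D. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{KLNOW} T. Karimov, F. Luca, J. Nieuwveld, J. Ouaknine and J. Worrell, \emph{On the decidability of Presburger arithmetic expanded with powers}, arXiv:2407.05191.

\bibitem{Kr} A. Kravatskiy, \emph{Decidability of the Skolem problem from Vojta's conjecture}, arXiv:2612.25347.

\bibitem{Le} H. W. Lenstra, Jr., \emph{Finding small degree factors of lacunary polynomials}, in: Number Theory in Progress, Vol. 1, de Gruyter, 1999, 267--276.

\bibitem{Ma} K. Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. 11 (1964), 257--262.

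\bibitem{MU} R. Mandel and A. Ushakov, \emph{The Diophantine problem for systems of algebraic equations with exponents}, arXiv:2210.00086.

\bibitem{Pl} D. Plaisted, \emph{New NP-hard and NP-complete polynomial and integer divisibility problems}, Theoret. Comput. Sci. 31 (1984), 125--138.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012.

\bibitem{RR} O. Ramar\'e and I. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

\bibitem{Re} J. Renegar, \emph{On the computational complexity and geometry of the first-order theory of the reals, Part I}, J. Symbolic Comput. 13 (1992), 255--299.

\bibitem{SM} L. Stockmeyer and A. Meyer, \emph{Word problems requiring exponential time}, Proc. STOC 1973, 1--9.

\end{thebibliography}

\end{document}
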